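\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A short proof that entropy bounds complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi showed that, on an ancient $n$-dimensional mean curvature flow with entropy at most $\lambda_0$, the caloric functions growing with degree at most $d\geq 1$ form a space of dimension at most $C_n\,\lambda_0\,d^n$. We give a short proof, with $C_n=4^n\,\e$, that uses only Huisken's monotonicity formula and linear algebra. The idea is to measure functions against a Gaussian of twice the usual variance, which makes localization unnecessary.

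A separate refinement gives a sharp comparison with Euclidean space. It places the flow in a subspace of dimension at most $\e\,(n+1)\,\lambda_0$, and it bounds the heat trace of a shrinker by its entropy.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

We give a short proof of the theorem of Colding and Minicozzi, \cite{CM5}, that entropy controls the complexity of an ancient mean curvature flow (MCF). Their theorem explains why blowups of a flow in $\RR^N$ lie in subspaces whose dimension is bounded independently of $N$. The whole proof is in Section \ref{s:dim}, and it uses no result from \cite{CM5}.

An ancient MCF is a smooth family of immersions $x(\cdot,t):M^n\to\RR^N$, for $t<0$, with
\begin{align}\label{e:mcf}
 \partial_t\,x=\Delta\,x\,,
\end{align}
where $\Delta$ is the Laplacian of the time slice $M_t$. As is usual when the monotonicity formula is used, $M$ has no boundary and $x$ is proper over compact time intervals. The slices may be non-compact, and we assume no curvature bound. Functions on the flow are functions on $M\times(-\infty,0)$, written $u(x,t)$, and integrals count multiplicity.

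For $\tau>0$ and $y\in\RR^N$, set
\begin{align}
 \Phi_\tau(y)=(4\pi\tau)^{-\frac n2}\,\e^{-\frac{|y|^2}{4\tau}}\,.
\end{align}
The entropy, \cite{CM4}, of an $n$-dimensional submanifold $\Sigma$ is
\begin{align}\label{e:entropy}
 \lambda(\Sigma)=\sup_{x\in\RR^N,\ \tau>0}\ \int_\Sigma\Phi_\tau(y-x)\,dy\,.
\end{align}

\subsection{Counting caloric functions}

A function $u$ on the flow is caloric if $\partial_t u=\Delta u$. Let $\cP_d$ be the space of caloric functions for which there is a constant $C_u$ with
\begin{align}
 |u(x,t)|\leq C_u\,\big(1+|x|^d+|t|^{\frac d2}\big)\quad\text{for all } t<0 \text{ and } x\in M_t\,.
\end{align}
The following is the main dimension bound of \cite{CM5}, with an explicit constant.

\begin{Thm}\label{t:main}
Let $M^n_t\subset\RR^N$ be an ancient MCF with $\lambda(M_t)\leq\lambda_0$ for all $t$. Then, for every $d>0$,
\begin{align}
 \dim\cP_d\leq\e\,\lambda_0\,(2d+2)^n\,.
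\end{align}
In particular, $\dim\cP_d\leq 4^n\,\e\,\lambda_0\,d^n$ for $d\geq1$.
\end{Thm}

By \eqref{e:mcf}, affine functions restrict to elements of $\cP_1$. If the affine span of the flow has dimension $m$, then these restrictions form a space of dimension $m+1$. This gives the codimension bound of \cite{CM5}:

\begin{Cor}\label{c:codim}
The flow lies in a linear subspace of dimension at most $4^n\,\e\,\lambda_0$.
\end{Cor}

Bounds of this kind are proven in two steps, which go back to the work on harmonic functions of Colding--Minicozzi, \cite{CM1}--\cite{CM3}, and Li, \cite{L}. One attaches an inner product to each scale. The first step bounds the trace of one inner product with respect to the next, and the second compares this bound with polynomial growth. Calle, \cite{Ca}, adapted the method to MCF, with a density in place of the entropy. For caloric functions on a fixed manifold, see \cite{LZ} and \cite{CM6}. We keep this outline and take the second step in Li's determinant form. Our simplification is in the first step.

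In \cite{CM5}, the inner product at time $-a$ has Huisken's weight $\Phi_a$. The mean value inequality then bounds the integrand of the trace only by a constant, which is not integrable on a non-compact slice. To overcome this, \cite{CM5} selects good scales and then a slice with controlled energy, proves a localization inequality that confines most of the trace to a ball, and applies a local mean value inequality in that ball.

We use the weight $\Phi_{2a}$ instead. The integrand is then bounded by a Gaussian, and the integral of a Gaussian is bounded by the definition of entropy. The trace bound therefore holds for every pair of times. No energy estimate, localization, or choice of good scales is needed.

\subsection{Sharp comparison with Euclidean space}

With more computation, the method gives a sharp inequality. The results in this subsection are not used in the proof of Theorem \ref{t:main}.

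\begin{Thm}\label{t:sharp}
Let $M_t$ be as in Theorem \ref{t:main}. If $u_1,\dots,u_k$ are linearly independent, with $u_i\in\cP_{d_i}$ and $d_i\geq0$, then
\begin{align}
 \sum_{i=1}^k q^{d_i}\leq\frac{\lambda_0}{(1-q)^n}\quad\text{for every } q\in(0,1)\,.
\end{align}
\end{Thm}

On a static $n$-plane, $\lambda_0=1$ and the sum over a basis of homogeneous caloric polynomials is exactly $(1-q)^{-n}$. Applying the theorem to $1$ and the coordinate functions, with $q=\frac1{n+1}$, improves Corollary \ref{c:codim}:

\begin{Cor}\label{c:linear}
The affine span of the flow has dimension at most
\begin{align}
 (n+1)\left(\left(1+\tfrac1n\right)^n\lambda_0-1\right)\,.
\end{align}
Hence the flow lies in a linear subspace of dimension at most $\e\,(n+1)\,\lambda_0$.
\end{Cor}

The $n$-plane shows that the constant must grow at least linearly in $n$.

A shrinker is a properly immersed $\Sigma^n\subset\RR^N$ with $\Delta x=-\frac12\,x^\perp$. Let $\mu_i$ be the eigenvalues, with multiplicity, of $-\cL=-\Delta+\frac12\,\nabla_{x^T}$ on the Gaussian $L^2$ space of $\Sigma$.

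\begin{Cor}\label{c:shrinker}
If $\Sigma^n$ is a shrinker with finite entropy, then for every $s>0$
\begin{align}
 \sum_i\e^{-\mu_i s}\leq\lambda(\Sigma)\,\big(1-\e^{-\frac s2}\big)^{-n}\,.
\end{align}
In particular, for $\mu>0$, at most $\e\,\lambda(\Sigma)\,(2\mu+1)^n$ eigenvalues are $\leq\mu$.
\end{Cor}

The last statement recovers the spectral counting theorem of \cite{CM5}. For closed embedded shrinking surfaces, Corollary \ref{c:shrinker} and the bound $\frac{27}{4}\,\lambda-3$ in Corollary \ref{c:linear} were obtained by S. Wang, \cite{W}. Wang compares the heat kernel with a Gaussian supersolution, in the spirit of Cheng--Li--Yau, \cite{CLY}. The same supersolution, in unrescaled form, appears in Section \ref{s:sharp}. We do not revisit the results of \cite{CM5} on cylinders.

\section{The bound for $\dim\cP_d$}\label{s:dim}

Throughout, $M_t$ is an ancient MCF with $\lambda(M_t)\leq\lambda_0$, and $0<a<b$. We compare the slices at times $-b$ and $-a$.

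\subsection{The mean value inequality}

We first recall the weighted form of Huisken's monotonicity formula, \cite{H}, \cite[Theorem 4.13]{E}. If $w\geq0$ is a smooth function on the flow whose support is bounded in $\RR^N$, and $x\in M_{-a}$, then\footnote{The usual computation works in any codimension. Set $\bH=\Delta y$, $\tau=-a-t$ and $\rho=\Phi_\tau(y-x)$. Then $(\partial_t+\Delta-|\bH|^2)\,\rho=-\big|\bH+\frac{(y-x)^\perp}{2\tau}\big|^2\rho\leq0$, so $\frac{d}{dt}\int w\,\rho\leq\int\rho\,(\partial_t-\Delta)\,w$. As $t\uparrow-a$, the integral $\int w\,\rho$ tends to the sum of the values of $w$ on the sheets through $x$.}
\begin{align}\label{e:huisken}
 w(x,-a)\leq\int_{M_{-b}}w\,\Phi_{b-a}(y-x)\,dy+\int_a^b\!\!\int_{M_{-c}}\Phi_{c-a}(y-x)\,(\partial_t-\Delta)\,w\ dy\,dc\,.
\end{align}
Since $|y|^{2d}\,\Phi_\tau(y)\leq C\,\tau^d\,\Phi_{2\tau}(y)$, the entropy bound gives for each $u\in\cP_d$
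\begin{align}\label{e:moment}
 \int_{M_t}u^2\,\Phi_\tau(y-x)\,dy\leq C\,\big(1+|x|^{2d}+|t|^d+\tau^d\big)\,,
\end{align}
where $C$ is independent of $x$, $t$ and $\tau$.

The next lemma is standard. We include the cutoff argument since $M_t$ need not be compact.

\begin{Lem}\label{l:mvi}
If $u\in\cP_d$ and $x\in M_{-a}$, then
\begin{align}
 u^2(x,-a)\leq\int_{M_{-b}}u^2\,\Phi_{b-a}(y-x)\,dy\,.
\end{align}
\end{Lem}

\begin{proof}
Fix a smooth $\chi:\RR\to[0,1]$ that is one on $[0,1]$ and zero on $[4,\infty)$, and set $\eta=\chi(|y-x|^2/R^2)$. By \eqref{e:mcf}, $(\partial_t-\Delta)\,|y-x|^2=-2n$. Hence $|\nabla\eta|^2$ and $|(\partial_t-\Delta)\,\eta^2|$ are at most $C\,R^{-2}$, and
\begin{align}
 (\partial_t-\Delta)(\eta^2u^2)&=u^2\,(\partial_t-\Delta)\,\eta^2-2\,\eta^2\,|\nabla u|^2-8\,\eta\,u\,\langle\nabla\eta,\nabla u\rangle\notag\\
 &\leq u^2\left((\partial_t-\Delta)\,\eta^2+8\,|\nabla\eta|^2\right)\leq C\,R^{-2}\,u^2\,.
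\end{align}
Take $w=\eta^2u^2$ in \eqref{e:huisken}. By \eqref{e:moment}, the last term there is at most $C\,R^{-2}$. Now let $R\to\infty$.
\end{proof}

\subsection{The trace bound}

Define quadratic forms on $\cP_d$ by
\begin{align}
 Q_a(u)=\int_{M_{-a}}u^2\,\Phi_{2a}\,.
\end{align}
The key point is that $Q_b$ bounds $u^2$ on $M_{-a}$ by a function that is integrable against $\Phi_{2a}$.

\begin{Lem}\label{l:trace}
If $u\in\cP_d$ and $x\in M_{-a}$, then
\begin{align}\label{e:point}
 u^2(x,-a)\leq\left(\frac{2b}{b-a}\right)^{\frac n2}\e^{\frac{|x|^2}{4(a+b)}}\,Q_b(u)\,.
\end{align}
If $u_1,\dots,u_k\in\cP_d$ are $Q_b$-orthonormal, then
\begin{align}\label{e:trace}
 \sum_{i=1}^kQ_a(u_i)\leq\lambda_0\left(\frac{2b}{b-a}\right)^n\,.
\end{align}
\end{Lem}

\begin{proof}
Since $2b=(a+b)+(b-a)$, the Cauchy--Schwarz inequality gives
\begin{align}
 \frac{|y|^2}{2b}\leq\frac{|x|^2}{a+b}+\frac{|y-x|^2}{b-a}\,.
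\end{align}
Equivalently, $\Phi_{b-a}(y-x)\leq\big(\frac{2b}{b-a}\big)^{\frac n2}\,\e^{\frac{|x|^2}{4(a+b)}}\,\Phi_{2b}(y)$. Inserting this in Lemma \ref{l:mvi} gives \eqref{e:point}.

Set $K(x)=\sum_iu_i^2(x,-a)$. For a fixed $x$, the function $u=\sum_iu_i(x,-a)\,u_i$ has $u(x,-a)=Q_b(u)=K(x)$. Applying \eqref{e:point} to it gives $K(x)\leq\big(\frac{2b}{b-a}\big)^{\frac n2}\,\e^{\frac{|x|^2}{4(a+b)}}$. Therefore, with $\tau=\frac{2a(a+b)}{b-a}$, so that $\frac1\tau=\frac1{2a}-\frac1{a+b}$,
\begin{align}
 K\,\Phi_{2a}\leq\left(\frac{2b}{b-a}\right)^{\frac n2}\left(\frac{a+b}{b-a}\right)^{\frac n2}\Phi_\tau\leq\left(\frac{2b}{b-a}\right)^n\Phi_\tau\,.
\end{align}
Integrating over $M_{-a}$ and using \eqref{e:entropy} gives \eqref{e:trace}.
\end{proof}

\subsection{Growth of the determinant}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $V\subset\cP_d$ be a subspace of finite dimension $k\geq1$. Choose finitely many points of the flow so that only $0\in V$ vanishes at all of them, and choose $a_0\geq1$ so that they all lie after time $-a_0$. By \eqref{e:point}, $Q_a$ is positive definite on $V$ for every $a\geq a_0$.

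Fix a basis of $V$, let $G(a)$ be the matrix of $Q_a$ in this basis, and set
\begin{align}
 D(a)=\big(\det G(a)\big)^{\frac1k}\,,\qquad\Omega=1+\frac1d\,,\qquad T=\lambda_0\,(2d+2)^n\,.
\end{align}
For $a\geq a_0$, the matrix of $Q_a$ in a $Q_{\Omega a}$-orthonormal basis has determinant $\det G(a)/\det G(\Omega a)$. By \eqref{e:trace} with $b=\Omega a$, its trace is at most $T$. The arithmetic-geometric mean inequality therefore gives
\begin{align}\label{e:step}
 D(a)\leq\frac Tk\,D(\Omega a)\,.
\end{align}
The same inequality and \eqref{e:moment} give $D(a)\leq\frac1k\,\Tr G(a)\leq C\,a^d$. Iterating \eqref{e:step} $m$ times, we get
\begin{align}
 0<D(a_0)\leq\left(\frac Tk\right)^mD(\Omega^ma_0)\leq C\,a_0^d\left(\frac{T\,\Omega^d}{k}\right)^m\,.
\end{align}
This holds for every $m$, so $k\leq T\,\Omega^d\leq\e\,T$.
\end{proof}

\section{Sharp bounds for flows and shrinkers}\label{s:sharp}

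In this section, we remove the factor $2^n$ from \eqref{e:trace}. We return to Huisken's weight and write $I_a(u)=\int_{M_{-a}}u^2\,\Phi_a$. The gain comes from dividing $u^2$ by a forward Gaussian before applying \eqref{e:huisken}.

\subsection{A sharp pointwise bound}

On $\RR^n$, the factor in the next lemma is the diagonal of Mehler's kernel, so it cannot be improved.

\begin{Lem}\label{l:mehler}
If $u$ is caloric and $I_c(u)$ is bounded for $c\in[a,b]$, then for $x\in M_{-a}$
\begin{align}\label{e:mehler}
 u^2(x,-a)\leq\left(1-\frac{a^2}{b^2}\right)^{-\frac n2}\e^{\frac{|x|^2}{2(a+b)}}\,I_b(u)\,.
\end{align}
\end{Lem}

\begin{proof}
Set $\delta=b-a$, fix $\sigma>b\,\delta/a$, and put $z=\sigma x/\delta$. For $t\in[-b,-a]$, let $\tau=\sigma+b+t$ and $\psi=-\log\Phi_\tau(y-z)$. Since $(\partial_t-\Delta)\,|y-z|^2=-2n$,
\begin{align}
 (\partial_t-\Delta)\,\psi=-\frac{|y-z|^2}{4\tau^2}\leq-|\nabla\psi|^2\,.
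\end{align}
Set $h=u^2\,\e^\psi$ and $X=\nabla u+u\,\nabla\psi$. Then $(\partial_t-\Delta)\,h\leq-2\,\e^\psi\,|X|^2$ and $\nabla h=2\,u\,\e^\psi X-h\,\nabla\psi$. With $\eta$ as in the proof of Lemma \ref{l:mvi}, absorbing the term that is linear in $X$ gives
\begin{align}
 (\partial_t-\Delta)(\eta^2h)\leq h\left((\partial_t-\Delta)\,\eta^2+8\,|\nabla\eta|^2+4\,\eta\,\langle\nabla\eta,\nabla\psi\rangle\right)\,.
\end{align}
The last factor vanishes on $B_R(x)$ and is bounded independently of $R\geq1$.

We check that the resulting error in \eqref{e:huisken} tends to zero. At time $-c$, with $c\in(a,b]$, we have
\begin{align}
 \frac1{c-a}-\frac1c-\frac1\tau\geq\frac\kappa{c-a}\,,\quad\text{where }\kappa=\frac ab-\frac\delta\sigma>0\,.
\end{align}
Expand $|y|^2$ and $|y-z|^2$ about $y=x$. For $|y-x|\geq R$ and $R$ large, we get, uniformly in $c$,
\begin{align}
 \frac{\e^\psi\,\Phi_{c-a}(y-x)}{\Phi_c(y)}\leq C\,(c-a)^{-\frac n2}\,\e^{-\frac{\kappa\,|y-x|^2}{8(c-a)}}\leq C\,R^{-n}\,.
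\end{align}
The error is thus at most $C\,R^{-n}\int_a^bI_c(u)\,dc$. Taking $w=\eta^2h$ in \eqref{e:huisken} and letting $R\to\infty$ gives
\begin{align}\label{e:tilted}
 u^2(x,-a)\leq\Phi_{\sigma+\delta}(x-z)\int_{M_{-b}}u^2\,\frac{\Phi_\delta(y-x)}{\Phi_\sigma(y-z)}\,dy\,.
\end{align}
By the choice of $z$, and since $\frac1\delta-\frac1\sigma>\frac1b$,
\begin{align}
 \frac{|y-z|^2}{\sigma}-\frac{|y-x|^2}{\delta}=\frac{\sigma-\delta}{\delta^2}\,|x|^2-\left(\frac1\delta-\frac1\sigma\right)|y|^2\leq\frac{\sigma-\delta}{\delta^2}\,|x|^2-\frac{|y|^2}{b}\,.
\end{align}
Using this and $|x-z|=\frac{\sigma-\delta}{\delta}\,|x|$ in \eqref{e:tilted}, we obtain
\begin{align}
 u^2(x,-a)\leq\left(\frac{b\,\sigma}{\delta\,(\sigma+\delta)}\right)^{\frac n2}\e^{\frac{(\sigma-\delta)\,|x|^2}{2\,\delta\,(\sigma+\delta)}}\,I_b(u)\,.
\end{align}
Letting $\sigma$ decrease to $b\,\delta/a$ gives \eqref{e:mehler}.
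\end{proof}

\subsection{Comparison with Euclidean space}

To keep track of the individual degrees, we replace the determinant by its Gram--Schmidt factors, which were used in \cite{CM1} and \cite{CM5}.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $V$ be the span of the $u_i$. By \eqref{e:moment}, Lemma \ref{l:mehler} applies to every function in $V$. As in Section \ref{s:dim}, there exists $a_0\geq1$ so that $I_a$ is positive definite on $V$ for $a\geq a_0$. With $\tau=\frac{a(a+b)}{b-a}$, we have $\e^{\frac{|x|^2}{2(a+b)}}\,\Phi_a=\big(\frac{a+b}{b-a}\big)^{\frac n2}\,\Phi_\tau$. Thus the proof of \eqref{e:trace}, with \eqref{e:mehler} in place of \eqref{e:point}, shows that $I_b$-orthonormal functions $v_i\in V$ satisfy
\begin{align}\label{e:sharptrace}
 \sum_iI_a(v_i)\leq\lambda_0\left(1-\frac ab\right)^{-n}\,.
\end{align}

For $a\geq a_0$, let $f_i(a)>0$ be the minimum of $I_a$ on $u_i+\operatorname{span}\{u_1,\dots,u_{i-1}\}$, and let $w_{i,a}$ be the minimizer. The functions $w_{i,b}/\sqrt{f_i(b)}$ are $I_b$-orthonormal, and $I_a(w_{i,b})\geq f_i(a)$. Taking $b=a/q$ in \eqref{e:sharptrace} gives
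\begin{align}
 \sum_{i=1}^k\frac{f_i(a)}{f_i(a/q)}\leq\frac{\lambda_0}{(1-q)^n}\,.
\end{align}
Average this over $a=q^{-j}a_0$ for $0\leq j<m$, and apply the arithmetic-geometric mean inequality in $j$. The products telescope, so
\begin{align}
 \sum_{i=1}^k\left(\frac{f_i(a_0)}{f_i(q^{-m}a_0)}\right)^{\frac1m}\leq\frac{\lambda_0}{(1-q)^n}\,.
\end{align}
By \eqref{e:moment}, $f_i(a)\leq I_a(u_i)\leq C\,a^{d_i}$. The theorem follows by letting $m\to\infty$.
\end{proof}

\subsection{The spectrum of a shrinker}

As in \cite{CM5}, we turn eigenfunctions into caloric functions by separating variables.

\begin{proof}[Proof of Corollary \ref{c:shrinker}]
The vector field $\frac12\,x^T$ on $\Sigma$ is complete, since $\Sigma$ is proper and $|x^T|\leq|x|$. Composing its flow at time $-\log(-t)$ with dilation by $\sqrt{-t}$ parametrizes $M_t=\sqrt{-t}\,\Sigma$ as an ancient MCF with entropy $\lambda(\Sigma)$.

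Suppose that $u\neq0$ is in the Gaussian $L^2$ space and $\cL\,u=-\mu\,u$. Set $v(y,t)=(-t)^\mu\,u(y/\sqrt{-t})$. Then
\begin{align}
 \partial_tv=(-t)^{\mu-1}\left(\tfrac12\,\nabla_{x^T}u-\mu\,u\right)=(-t)^{\mu-1}\,\Delta_\Sigma\,u=\Delta\,v\,,
\end{align}
and $I_c(v)=c^{2\mu}\,I_1(v)$. Lemma \ref{l:mehler} with $a=1$ gives, for every $b>1$,
\begin{align}
 u^2(x)\leq\big(1-b^{-2}\big)^{-\frac n2}\,\e^{\frac{|x|^2}{2(1+b)}}\,b^{2\mu}\,I_1(v)\,.
\end{align}
Letting $b\to\infty$ shows that $\mu\geq0$. Taking $b=2+|x|^2$ gives $u^2(x)\leq C\,(2+|x|^2)^{2\mu}$, so $v\in\cP_{2\mu}$.

Linearly independent eigenfunctions give linearly independent caloric functions. The first claim now follows from Theorem \ref{t:sharp} with $d_i=2\mu_i$ and $q=\e^{-\frac s2}$. For the second, take $q=\frac{2\mu}{2\mu+1}$, so that each eigenvalue $\mu_i\leq\mu$ contributes at least $\e^{-1}$ to the sum.
\end{proof}

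\end{document}
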